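\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{restated}{Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Computing Hom-diagrams for equations\\ over torsion-free hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, over any torsion-free hyperbolic group $\Gamma$, the solutions of a finite system of equations can be described algorithmically by finitely many strict fundamental sequences whose terms are $\Gamma$-limit quotients of the coordinate group. Earlier algorithms produce covers by $\Gamma$-NTQ groups. We also show that the canonical diagram cannot be computed in general: for some $\Gamma$, neither the maximal $\Gamma$-limit quotients nor their JSJ decompositions are computable. The groups and maps of a Makanin--Razborov diagram can be computed if and only if irreducibility of algebraic sets over $\Gamma$ is decidable, and this holds when $\Gamma$ is locally quasiconvex.
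\end{abstract}

\section{Introduction}
A finitely generated group $L$ is a \emph{$\Gamma$-limit group} if it is \emph{discriminated} by the group $\Gamma$, that is, if every finite set of non-trivial elements of $L$ survives under some homomorphism $L\to\Gamma$. These groups are the coordinate groups of irreducible algebraic sets over $\Gamma$. They label the vertices of the Hom-diagrams, or Makanin--Razborov diagrams, which describe all solutions of a system of equations. Over a free group, the maximal limit quotients of a coordinate group and their JSJ decompositions can be computed \cite{KMjsj}.

From now on $\Gamma$ is a fixed non-elementary torsion-free hyperbolic group. Sela \cite{Sela} proved that Hom-diagrams exist over $\Gamma$. The first level of his diagram consists of the maximal $\Gamma$-limit quotients, and the automorphisms at each vertex come from a JSJ decomposition. The construction is not effective, and the groups involved need not be finitely presented.

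Three effective results are closest to ours. Kharlampovich and Macdonald \cite{KMac} compute finitely many homomorphisms into $\Gamma$-NTQ groups through which all solutions factor. Kharlampovich, Myasnikov and Taam \cite[Theorem 2]{KMT} refine this to a \emph{cover} of a canonical completed Hom-diagram. In both papers the output consists of NTQ groups, which in general are not quotients of the coordinate group. Groves and Wilton \cite{GW18} enumerate all $\Gamma$-limit groups by means of finitely presented models of strict resolutions.

The statement one would like in place of \cite[Theorem 2]{KMT} is that the canonical diagram itself can be computed. Our first theorem shows that this is false, for two reasons.

\begin{theorem}\label{thm:no}
There is a torsion-free hyperbolic group $\Gamma$ with the following properties.
\begin{enumerate}
\item It is undecidable whether a finite system in three variables defines an irreducible set, even if the set is known to have at most two components. No algorithm lists the maximal $\Gamma$-limit quotients of a coordinate group, even with repetitions and given only by solutions to their word problems.
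\item For systems known to be irreducible, it is undecidable whether the coordinate group contains $\Z^2$, and whether it is isomorphic to a certain fixed group. No algorithm finds generators for the vertex groups of the JSJ decompositions of its free factors.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:no} is proved in Section \ref{sec:no}. It uses the Rips construction, a standard source of undecidability \cite{Rips,BMS}, which Groves and Wilton applied to a different question about $\Gamma$-limit groups in \cite{GW17}.

Our main theorem holds for every $\Gamma$. It replaces the cover by a diagram of genuine limit quotients. Here $\Mod(L)$ is the modular group, generated by the Dehn twists of all abelian splittings of $L$.

\begin{theorem}\label{thm:main}
There is an algorithm which, given a finite system $S=1$ over $\Gamma$, constructs finitely many strict fundamental sequences (Definition \ref{def:seq})
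\[
\Gamma_{R(S)}\xrightarrow{\pi_0}G_1\xrightarrow{\pi_1}\cdots\xrightarrow{\pi_{n-1}}G_n\xrightarrow{\pi_n}\Gamma*H_1*\cdots*H_k*F ,
\]
with $H_j\le\Gamma$ and $F$ free, whose homomorphisms are exactly the solutions of $S=1$. Moreover:
\begin{enumerate}
\item The $G_i$ are $\Gamma$-limit quotients of $\Gamma_{R(S)}$, given with solutions to their word problems, and $\pi_1,\dots,\pi_{n-1}$ are proper epimorphisms. Every maximal $\Gamma$-limit quotient occurs as some $G_1$.
\item The Grushko decomposition of each $G_i$ relative to $\Gamma$ is computed, and $\pi_i$ is the free product of its restrictions to the factors. The automorphisms used on a factor $L$ form a subgroup $M_L\le\Mod(L)$, given by a finite list of Dehn twists.
\item $M_L$ fixes exactly the same conjugacy classes of $L$ as $\Mod(L)$.
\end{enumerate}
\end{theorem}

Part 3 ties the automorphisms to the JSJ decomposition and not merely to some abelian splitting. By Theorem \ref{thm:no}, one cannot in addition require every $G_1$ to be maximal. Our last theorem says that once the first level of the diagram is computable, so are all the others.

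\begin{theorem}\label{thm:iff}
For each $\Gamma$ the following problems, with a finite system as input, are Turing equivalent:
\begin{enumerate}
\item decide whether the solution set is irreducible;
\item count its irreducible components;
\item construct a Makanin--Razborov diagram (Definition \ref{def:MR}).
\end{enumerate}
They always reduce to the halting problem, and for the group of Theorem \ref{thm:no} they are equivalent to it. They are solvable if $\Gamma$ is locally quasiconvex.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:iff} are proved in Section \ref{sec:alg}. The key step, in Section \ref{sec:charts}, makes the shortening argument of Rips and Sela \cite{RS94,Sela} effective. That argument needs only the universal theory of $\Gamma$ and finitely many first-order properties of the word metric. By compactness, a quantitative form of its conclusion has a finite formal proof, and the algorithm searches for one. Dahmani and Guirardel \cite{DGu} earlier searched for shortening certificates of another kind to solve equations over virtually free groups. The use of finite systems in place of presentations follows \cite{GW10}.

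One point of terminology matters. Below the first level we work with factor sets, as in \cite{BF}. We do not compute the maximal shortening quotients themselves, which are defined in terms of word lengths, and we do not form NTQ completions. Theorem \ref{thm:no} concerns only the first level, so it does not depend on these conventions.

\section{Preliminaries}
\subsection{Algebraic geometry over groups}
We follow \cite{BMR}. Let $K$, the \emph{coefficient group}, be $\Gamma$ or the trivial group. Groups over $K$ contain a distinguished copy of $K$. Their homomorphisms are the identity on $K$, and their splittings are relative to $K$. Thus $L$ is \emph{freely indecomposable} if it is not a free product $A*B$ with $K\le A$ and $A,B\ne1$. We write $h\alpha$ for $h\circ\alpha$.

For a set $X$ of $n$ variables put $K[X]=K*F(X)$, and identify $\Gamma^n$ with the set of homomorphisms $K[X]\to\Gamma$. A system $S\subset K[X]$ defines the algebraic set $V(S)$, and these sets form a sub-basis of closed sets for the Zariski topology. The \emph{coordinate group} $G(U)$ of a non-empty set $U\subset\Gamma^n$ is the quotient of $K[X]$ by the words vanishing on $U$. For $K=\Gamma$ we write $\Gamma_{R(S)}=G(V(S))$.

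The set $U$ is irreducible exactly when it discriminates $G(U)$. The maximal $\Gamma$-limit quotients of $G(V)$ are the coordinate groups of the irreducible components of $V$. A $\Gamma$-limit group is torsion-free and its maximal abelian subgroups are malnormal. Hence centralizers of non-trivial elements are abelian, and so are solvable subgroups. A sequence $h_k:L\to\Gamma$ is \emph{discriminating} if each non-trivial element survives for all large $k$.

\begin{prop}[\cite{Sela}, \cite{Dah}]\label{prop:basic}
Every system in finitely many variables over $\Gamma$ is equivalent to a finite subsystem. The universal theory of $\Gamma$ with constants is decidable.
\end{prop}

So the Zariski topology is Noetherian. For sets given by finite systems we can decide inclusions between finite unions, solve the word problem in $G(V)$, and decide whether given word maps are mutually inverse bijections.

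An \emph{extension of a centralizer} of $G$ is a group $\langle G,s\mid [s,C_G(u)]=1\rangle$ with $u\neq 1$.

\begin{prop}[\cite{KMlyndon}]\label{prop:ice}
A finitely generated group over $\Gamma$ is a $\Gamma$-limit group over $\Gamma$ if and only if it embeds over $\Gamma$ in an iterated extension of centralizers of $\Gamma$.
\end{prop}

The free product of $\Gamma$ with a finitely generated free group is a $\Gamma$-limit group over $\Gamma$ \cite{Ol}. This gives the following.

\begin{lemma}\label{lem:prod}
Let $U_0$ be irreducible over $K$, and let $U_1,\dots,U_k$ be irreducible over the trivial group and invariant under conjugation. Then $U_0\times\cdots\times U_k$ is irreducible over $K$, with coordinate group $G(U_0)*\cdots*G(U_k)$. In particular, a coefficient-free algebraic set is irreducible over $\Gamma$ if and only if it is irreducible over the trivial group.
\end{lemma}
\begin{proof}
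Given finitely many non-trivial elements of the free product, choose $h_i\in U_i$ killing none of their syllables. They all survive under the map to $\Gamma*F(y_1,\dots,y_k)$ given by $h_0$ and the $y_ih_iy_i^{-1}$. Now specialize the $y_i$ in $\Gamma$.
\end{proof}

\subsection{Hyperbolic geometry}
Fix a word metric $d(p,q)=|p^{-1}q|$ on $\Gamma$, with hyperbolicity constant $\delta\ge1$. Write $|g|_p=d(p,gp)$, and let $\ell(g)=\lim|g^n|/n$ be the stable length. The first lemma is the metric form of the big powers property; see \cite[\S2]{Ol}.

\begin{lemma}\label{lem:big}
Let $w_n=g_0u^{e_1n}g_1\cdots u^{e_rn}g_r$, where $r\ge1$, $u\ne1$, $e_i\ne0$, and $[g_i,u]\ne1$ for $0<i<r$. Then $|w_n|=|n|\ell(u)\sum|e_i|+O(1)$ as $|n|\to\infty$. If $r=1$ or $[g_rg_0,u]\ne1$, the same estimate holds for $\ell(w_n)$.
\end{lemma}

Indeed, the axes of $u$ and $g_iug_i^{-1}$ have no common endpoint, so the Gromov products at the corners of $w_n$ are bounded.

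\begin{lemma}\label{lem:geo}
There is an integer $\kappa$ such that the following hold for all $a,b,c,p,q\in\Gamma$ with $c\ne1$. Put $R=d(p,q)$ and $E=|c|_p+|c|_q$.
\begin{enumerate}[(i)]
\item If $R\ge\kappa(|a|_p+|a|_q+|b|_p+|b|_q)$, then $[a,b]=1$.
\item There is $n\in\Z$ with $d(p,c^nq)\le\kappa E$.
\item After possibly replacing $c$ by $c^{-1}$, there are $m\ge1$ and $p',q'\in\Gamma$ with $d(p,p'),d(q,q')\le\kappa E$ such that
\[
m(|c|_{p'}+|c|_{q'})\le\kappa(R+E),\qquad d(p,c^jq)\le\tfrac23R+\kappa E\quad(m\le j\le2m).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Paulin's argument \cite{Pau}. Let $r$ exceed the size of the ball of radius $100\delta$. If $\kappa$ is large in terms of $r$ and $\delta$, each of $[a,b],\dots,[a^r,b]$ moves the midpoint of $[p,q]$ by at most $100\delta$. Two of them coincide, so $b$ commutes with a non-zero power of $a$, and hence with $a$.

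Stable lengths of non-trivial elements are bounded away from $0$. By the standard estimates for axes \cite[Ch.~10]{CDP}, there is therefore a constant $\kappa_0$, independent of $c$, such that a point $z$ on an axis of $c$ satisfies
\[
|n|\ell(c)\le|c^n|_z\le|n|\ell(c)+\kappa_0,\qquad |c|_z\le\kappa_0\ell(c),\qquad d(p,\langle c\rangle z)\le\kappa_0|c|_p
\]
for all $n$ and $p$. Let $p',q'$ be points of $\langle c\rangle z$ closest to $p,q$. Inverting $c$ if necessary, $p'=c^nq'$ with $n\ge0$, which gives (ii). We have $n\ell(c)\le R+\kappa_0E$ and $\max(1,\ell(c))\le E$. Put $m=\lfloor n/3\rfloor+1$. Then $|n-j|\le 2n/3+2$ for $m\le j\le2m$, and (iii) follows.
\end{proof}

\subsection{Actions on real trees}
An action is \emph{superstable} if every arc with non-trivial stabilizer has the same stabilizer as each of its subarcs.

\begin{prop}[{\cite[Theorem 5.1]{Gui}}]\label{prop:gui}
Let a finitely generated group $L$ act minimally, non-trivially and superstably on a real tree $T$, with trivial tripod stabilizers and with $K$ elliptic. Either $L$ splits over the trivial group relative to $K$, or $T$ is a graph of actions in which each vertex action is of one of three types:
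\begin{itemize}
\item simplicial;
\item axial: an action on a line, with finitely generated image and dense orbits;
\item Seifert: dual, modulo its kernel, to an arational measured foliation on a compact $2$-orbifold.
\end{itemize}
\end{prop}

\begin{prop}[{\cite[\S5]{RS94}}]\label{prop:surf}
Let $Y$ be the tree dual to an arational measured foliation on a compact hyperbolic surface $\Sigma$, and let $y\in Y$. There are automorphisms $\psi_n$ of $\pi_1\Sigma$, induced by homeomorphisms, with $d(y,\psi_n(g)y)\to0$ for every $g\in\pi_1\Sigma$.
\end{prop}

Inner automorphisms and Dehn twists generate a subgroup of finite index in the group of such automorphisms (see \cite{Kor} for non-orientable surfaces). Passing to a subsequence and precomposing with a fixed automorphism, we may take the $\psi_n$ in this subgroup.

\section{Undecidable properties of coordinate groups}\label{sec:no}
We can now prove Theorem \ref{thm:no}. Let $Q$ be a finitely presented torsion-free group to whose word problem the halting problem reduces \cite{CM}. The Rips construction \cite{Rips} gives an exact sequence
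\[
1\to N\to\Gamma\to Q\to1
\]
with $\Gamma$ torsion-free hyperbolic and $N=\langle a,b\rangle\ne1$. Being normal in $\Gamma$, the group $N$ is non-abelian. Membership in $N$ is the word problem in $Q$.

By Proposition \ref{prop:basic} there is a finite coefficient-free system $R(x,y)=1$ with solution set $\Hom(N,\Gamma)$. We fix it once and for all. Given $w\in\Gamma$ and $g\in N$, a search finds a word $g_w(x,y)$ with $g_w(a,b)=wgw^{-1}$.

\begin{proof}[Proof of Theorem \ref{thm:no}, part 1]
For $w\in\Gamma$ let $V_w$ be defined by
\[
R(x,y)=1,\qquad txt^{-1}=a_w(x,y),\qquad tyt^{-1}=b_w(x,y).
\]
Then $V_w=\Hom(N\rtimes\langle t\rangle,\Gamma)$, where $t$ acts on $N$ as $w$ does.

Suppose $w\notin N$. Since $Q$ is torsion-free, $N\rtimes\langle t\rangle\cong\langle N,w\rangle\le\Gamma$. So $V_w$ is irreducible, by Lemma \ref{lem:prod}, and $[x,y]$ is non-trivial in its coordinate group.

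Suppose $w\in N$, say $w=w_0(a,b)$. In any solution, $w_0(x,y)^{-1}t$ commutes with both $x$ and $y$. Hence $t=w_0(x,y)$ or $[x,y]=1$. The solutions of the first kind form a copy of $\Hom(N,\Gamma)$. Those of the second kind are the homomorphisms with abelian image, and form a copy of some $\Hom(\Z^r,\Gamma)$. Both sets are irreducible. Neither contains the other, as the solutions $(a,b,w)$ and $(1,1,a)$ show. So $V_w$ has two components.

Thus $w\in N$ if and only if $V_w$ is reducible, if and only if $[x,y]$ is trivial in some maximal $\Gamma$-limit quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}, part 2]
Let $C=\langle c\rangle$ be the centralizer of $a$ in $\Gamma$. Since $Q$ is torsion-free, $c\in N$. The system
\[
R(x,y)=1,\qquad t\,c_1(x,y)\,t^{-1}=c_w(x,y)
\]
has solution set $\Hom(L_w,\Gamma)$, where $L_w=\langle N,t\mid tct^{-1}=wcw^{-1}\rangle$. By Britton's lemma, $t\mapsto ws$ embeds $L_w$ in $\hat\Gamma=\langle\Gamma,s\mid[s,c]=1\rangle$. So the system is irreducible for every $w$, with coordinate group $\Gamma*L_w$.

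If $w\in N$, then $L_w=N*_C(C\times\langle w^{-1}t\rangle)\cong L_1$, which contains $\Z^2$.

If $w\notin N$, every abelian subgroup of $L_w$ is cyclic. Indeed, a non-cyclic abelian subgroup of $\hat\Gamma$ is conjugate into $C\times\langle s\rangle$, so it contains a conjugate of some $c^ks^e$ with $e\ne0$. Killing $N$ maps $\hat\Gamma$ onto $Q*\langle s\rangle$. It maps this element to a conjugate of $s^e$, and $L_w$ onto $\langle\bar ws\rangle$, where $\bar w\ne1$. No power of $\bar ws$ is conjugate to $s^e$. This proves the first two assertions.

In a JSJ decomposition, non-cyclic abelian subgroups are elliptic. Moreover, each vertex group other than a surface group is elliptic in every abelian splitting with that property. If $w\in N$, the amalgam above therefore forces the vertex group containing $C\times\langle w^{-1}t\rangle$ to be abelian. So $w\notin N$ if and only if every vertex group is non-abelian or cyclic. Given generators of the vertex groups, this condition is semi-decidable, since the word problem is solvable. The condition $w\in N$ is also semi-decidable, so we could solve the word problem in $Q$.
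\end{proof}

\section{Canonical automorphisms}\label{sec:twists}
\subsection{Twists}
Since splittings cannot be computed, we describe Dehn twists by formulas.

\begin{definition}
Let $G$ be a finitely generated group over $K$. An automorphism $\tau$ is a \emph{twist by $c\in G$} if $\tau(c)=c$, if $\tau$ fixes pointwise a finite set $P$ with $K\le\langle P\rangle$, and if either
\begin{enumerate}[(I)]
\item $G=\langle P,Q\rangle$ for a finite set $Q$ with $\tau(q)=cqc^{-1}$ for all $q\in Q$, or
\item $G=\langle P,t\rangle$ and $\tau(t)=ct$.
\end{enumerate}
The group generated by all twists is denoted $\Mod(G)$.
\end{definition}

Dehn twists of one-edge splittings are twists, as are inner automorphisms when $K=1$. A twist induces a twist on every invariant quotient. Write $g\in G$ in the generators above and replace $q$ by $sqs^{-1}$, or $t$ by $st$. This gives a word $\theta_g(s)$ with $\tau^j(g)=\theta_g(c^j)$ for all $j\in\Z$.

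\begin{lemma}\label{lem:zeros}
Let $\tau$ be a twist of $G$.
\begin{enumerate}
\item For $h:G\to\Gamma$ and $g\in G$, the set $\{j:h\tau^j(g)=1\}$ is finite or all of $\Z$.
\item For every finite $F\subset G$ there is an integer $B$ with the following property. If $h$ kills no element of $F$, then any $B$ consecutive integers include a $j$ for which $h\tau^j$ kills no element of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, put $u=h(c)$, and merge those powers of $u^j$ in $h(\theta_g(c^j))$ that are separated by elements commuting with $u$. The result is independent of $j$ or has the form in Lemma \ref{lem:big}.

For 2, let $Y$ be the closed set of homomorphisms killing some element of $F$. The closed sets $\{h:h\tau^j\in Y\text{ for }0\le j<r\}$ decrease with $r$, so they are constant for $r\ge B$, say. If $h\tau^j\in Y$ for $B$ consecutive $j$, the same then holds for all later $j$. Some $g\in F$ is killed for infinitely many $j$, and so $h(g)=1$ by 1.
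\end{proof}

The next lemma shows that, for limit groups, $\Mod$ is the usual modular group generated by Dehn twists, as in \cite{BF}.

\begin{lemma}\label{lem:dehn}
Let $\tau$ be a twist by $c\ne1$ of a $\Gamma$-limit group $L$. Put $C=C_L(c)$ and $\hat L=\langle L,s\mid[s,C]=1\rangle$, and let $\rho_j:\hat L\to L$ be the retraction $s\mapsto c^j$. Then $\varphi(g)=\theta_g(s)$ defines a homomorphism $L\to\hat L$ with $\rho_j\varphi=\tau^j$. Moreover, $\tau$ is a Dehn twist of a possibly trivial one-edge abelian splitting of $L$.
\end{lemma}
\begin{proof}
An element of $\hat L\setminus L$ has the form $g_0s^{e_1}\cdots s^{e_r}g_r$ with $r\ge1$, $e_i\ne0$, and $g_i\notin C$ for $0<i<r$. Apply a homomorphism $L\to\Gamma$ under which $c$ and these $[g_i,c]$ survive. Lemma \ref{lem:big} shows that $\rho_j$ does not kill the element for large $j$. Hence $\bigcap_j\ker\rho_j=1$. It follows that $\varphi$ is well defined and that $\varphi(c)=c$.

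Let $\chi(g)$ be the exponent sum of $s$ in $\varphi(g)$. The centralizer of $c$ in $\hat L$ is $C\times\langle s\rangle$, and $\rho_0\varphi$ is the identity. So $\varphi(g)=gs^{\chi(g)}$ for $g\in C$.

In case (I), $\chi=0$. Put $A=\langle P,C\rangle$ and $B=\langle Q,C\rangle$. Then $\varphi$ is the identity on $A$ and conjugation by $s$ on $B$. Britton's lemma in $\hat L$ gives $L=A*_CB$, and $\tau=\rho_1\varphi$ is the Dehn twist by $c$.

In case (II), put $C_0=C\cap\ker\chi$ and $A=\langle P,C_0,t^{-1}C_0t\rangle$. Then $\varphi$ is the identity on $A$ and $\varphi(t)=st$. If $a\in A$ and one of $a$, $tat^{-1}$ lies in $C$, then it lies in $C_0$, because $\chi(a)=0$. By Britton's lemma, $L$ is an HNN extension of $A$ over $C_0$ with stable letter $t$, and $\tau$ is the Dehn twist by $c\in C_0$.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $V$ be given by a finite system, let $M$ be generated by a given finite set of twists of $G(V)$, and let $\emptyset\neq U\subset V$. Put $UM=\{h\alpha:h\in U,\ \alpha\in M\}$.
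\begin{enumerate}
\item If $U$ is irreducible, so is $UM$.
\item A solution to the word problem in $G(U)$ effectively yields one in $G(UM)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $M$ permutes the finitely many components of the closure of $UM$, and these are algebraic sets. If $Y$ is a component and $\tau$ is one of the twists, some positive power of $\tau$ preserves $Y$. Applying Lemma \ref{lem:zeros}(1) to the equations of $Y$, we see that $\tau$ itself preserves $Y$. So a component containing $U$ contains $UM$.

For 2, let $g$ be a word. Let $V_r$ be the set of $h\in V$ with $h\alpha(g)=1$ for all $\alpha\in M$ of length at most $r$. Then $V_{r+1}$ consists of the $h\in V_r$ such that $h\beta\in V_r$ for every generator $\beta$ of $M$ and its inverse. So the chain is constant as soon as $V_r=V_{r+1}$. By Proposition \ref{prop:basic} such an $r$ exists and can be found. Now $g$ vanishes on $UM$ exactly when the finitely many equations of $V_r$ vanish on $U$.
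\end{proof}

\subsection{Shortening on a real tree}
The next lemma is the non-simplicial part of the argument of \cite{RS94}. We include the proof because we need products of twists.

\begin{lemma}\label{lem:tree}
Let $L$ be a freely indecomposable $\Gamma$-limit group, not infinite cyclic, generated by $K$ and a finite set $X$. Let $L$ act on $T$ as in Proposition \ref{prop:gui}, with abelian arc stabilizers, and let $o\in T$ be fixed by $K$. Then one of the following holds.
\begin{enumerate}[(i)]
\item Some $\alpha\in\Mod(L)$ satisfies $\sum_{x\in X}d(o,\alpha(x)o)<\sum_{x\in X}d(o,xo)$.
\item There is an arc $e\subset T$, containing no branch point and no point of $Lo$, which each element of $L$ either fixes pointwise or maps to a disjoint arc.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{prop:gui}, $T$ is a graph of actions. We use the bipartite form of \cite[\S1]{Gui}: its vertices are the non-degenerate vertex trees and the points where they meet, to which we add the orbit of $o$. The quotient graph of groups is finite, and we base it at $o$. If all vertex actions are simplicial, a small arc inside an edge satisfies (ii).

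Otherwise let $G_v$ act on an axial or Seifert tree $Y_v$. Let $p_e\in Y_v$ be the attaching points of the edges $e$ ending at $v$, and fix $y\in Y_v$. We find automorphisms $\psi_n$ of $G_v$ and elements $g_{e,n}\in G_v$ such that $\psi_n$ is conjugation by $g_{e,n}$ on the edge group $G_e$, and
\begin{equation}\label{eq:small}
\psi_n(g)y\to y\quad(g\in G_v),\qquad g_{e,n}p_e\to y.
\end{equation}

If $Y_v$ is a line, $G_v$ is solvable and hence abelian. So $G_v=G_0\times\Z^r$, where $G_0$ is the kernel of the action and contains the edge groups, and $\Z^r$ acts freely by translations with dense orbits. The Euclidean algorithm gives products $\psi_n$ of transvections of $\Z^r$ which make the translation lengths of a basis tend to $0$. Density of orbits gives the $g_{e,n}$.

If $Y_v$ is not a line, the kernel fixes a tripod and is trivial. Since $L$ is torsion-free, $G_v$ is a surface group. Take the products of Dehn twists and inner automorphisms $\psi_n$ provided by Proposition \ref{prop:surf}. Each $G_e$ is trivial or a boundary subgroup. In the first case choose $g_{e,n}$ by density. In the second case $\psi_n$ is conjugation by some $g_{e,n}$ on $G_e$. For $1\ne b\in G_e$, the only fixed point of $\psi_n(b)$ in $Y_v$ is $g_{e,n}p_e$, so $2d(y,g_{e,n}p_e)=d(y,\psi_n(b)y)\to0$.

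Extend $\psi_n$ to $\alpha_n\in\Aut(L)$ by the identity on the other vertex groups and by $e\mapsto eg_{e,n}^{-1}$. A Dehn twist of the surface extends to a Dehn twist of $L$. So does a transvection $t_1\mapsto t_2t_1$, since $L$ is an HNN extension over $G_0\times\langle t_2,\dots,t_r\rangle$ with stable letter $t_1$. An inner automorphism of $G_v$ extends to the identity, and two extensions of the same automorphism differ by Dehn twists about the edges $e$. All of these fix the base vertex group, which contains $K$. Hence $\alpha_n\in\Mod(L)$.

Write $x\in X$ as a reduced loop. Then $d(o,xo)$ is a sum of contributions from the passages of the loop through vertices. A passage $e\,g\,\bar e'$ through $v$ contributes $d(p_e,gp_{e'})$. In $\alpha_n(x)$ it contributes at most $d(g_{e,n}p_e,\psi_n(g)g_{e',n}p_{e'})$, which tends to $0$ by (\ref{eq:small}). The other contributions are unchanged. Translates of the segments $[o,xo]$ cover $T$, so some passage through $v$ has positive contribution. Thus (i) holds for large $n$.
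\end{proof}

\section{Hom-diagrams and shortening certificates}\label{sec:charts}
\subsection{Fundamental sequences and diagrams}
\begin{definition}\label{def:seq}
A \emph{fundamental sequence} over $K$ consists of epimorphisms
\[
G_1\xrightarrow{\pi_1}\cdots\xrightarrow{\pi_{n-1}} G_n\xrightarrow{\pi_n}G_{n+1}=K*H_1*\cdots*H_k*F
\]
and subgroups $M_i\le\Aut(G_i)$ for $i\le n$. Here the $H_j$ are finitely generated subgroups of $\Gamma$, and $F$ is free of finite rank. Let $U_{n+1}$ be the set of homomorphisms $G_{n+1}\to\Gamma$ that restrict on each $H_j$ to conjugation by some element of $\Gamma$. Put $U_i=\{h\pi_i\alpha:h\in U_{i+1},\ \alpha\in M_i\}$. The sequence is \emph{strict} if $U_i$ discriminates $G_i$ for every $i$. Given an epimorphism $\pi_0:G(V)\to G_1$, the set $U_1\pi_0\subset V$ is the \emph{family} of the sequence.
\end{definition}

Discrimination is the property that the strictness conditions in \cite{Sela,KMT} are designed to ensure. It forces $\pi_i$ to be injective on every subgroup on which $M_i$ acts by conjugations.

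For $h\in\Gamma^n$ put $\|h\|=\sum_{x\in X}|h(x)|$. Call $h$ \emph{shortest} for a group $M$ of automorphisms if it minimizes $\|\cdot\|$ in its orbit under $M$ and, when $K=1$, under conjugation by $\Gamma$. Call $h$ \emph{centred} if it is shortest for the trivial group. This is no condition when $K=\Gamma$.

\begin{definition}\label{def:MR}
A \emph{Makanin--Razborov diagram} of $S=1$ is a finite rooted tree labelled as follows.
\begin{itemize}
\item The root is $\Gamma_{R(S)}$. Its children are the maximal $\Gamma$-limit quotients, each taken once.
\item The children of each quotient are its Grushko factors. The factor containing $\Gamma$, if there is one, is a group over $\Gamma$; the others are groups over the trivial group.
\item An infinite cyclic factor is a leaf. Any other factor $L$ carries a generating set and a finite set $E_L$ of homomorphisms to $\Gamma$, and its children are pairwise incomparable proper $\Gamma$-limit quotients. Every homomorphism $L\to\Gamma$ that is shortest for $\Mod(L)$ lies in $E_L$ or factors through a child.
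\end{itemize}
To construct the diagram is to give each vertex as the coordinate group of a finite system, and to give the maps and the sets $E_L$ by words.
\end{definition}

\subsection{Charts}
Consider a two-sorted first-order language. The first sort carries the group operations and constants for the generators of $\Gamma$. The second carries $0,1,+,\cdot,\le$. There are two further functions, $g\mapsto|g|$ and $(g,j)\mapsto g^j$. The pair $(\Gamma,\Z)$ is a structure for this language. Let $\mathcal T$ be the theory with the following axioms, all of which are true in $(\Gamma,\Z)$:
\begin{itemize}
\item the universal theory of the group $\Gamma$ with constants;
\item the axioms of ordered commutative rings;
\item $d(p,q)=|p^{-1}q|$ is a $\delta$-hyperbolic metric in the four-point sense, any two points have a midpoint up to an error of $1$, and the generators have length at most $1$;
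\item $g^j$ commutes with $g$;
\item the three assertions of Lemma \ref{lem:geo}.
\end{itemize}
By Proposition \ref{prop:basic}, the consequences of $\mathcal T$ are recursively enumerable.

Let $V\neq\emptyset$ be given by a finite system over $K$ in the variables $X$. Let $W\subset G(V)\setminus\{1\}$ be finite, let $\Theta$ be a finite set of twists of $G(V)$, let $\Omega\subset\langle\Theta\rangle$ be finite, and let $\nu$ be a positive integer. Using the words $\theta_x$, the following is a sentence of our language.

\begin{quote}
$\Phi(W,\Theta,\Omega,\nu)$: Let $h\in V$ be centred, with $h(w)\ne1$ for all $w\in W$ and $D=\|h\|\ge\nu$. Then (a) or (b) holds.
\begin{enumerate}[(a)]
\item $\|h\alpha\|\le(1-1/\nu)D$ for some $\alpha\in\Omega$.
\item There are a twist $\tau\in\Theta$ by an element $c$, a variable $x\in X$, a number $m\ge1$, and points $p,q$ with $|p|,|q|\le2D$, such that
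\begin{enumerate}
\item[(b1)] $\|h\tau^j\|\le(1-1/\nu)D$ whenever $m\le j\le2m$;
\item[(b2)] $m\,(|h(c)|_p+|h(c)|_q)\le\nu D$;
\item[(b3)] $|q|-|p|+d(p,h(x))-d(q,h(x))\ge D/\nu$.
\end{enumerate}
\end{enumerate}
\end{quote}

In a tree, the left side of (b3) is twice the signed distance between the projections of $p$ and $q$ to the segment $[1,h(x)]$.

\begin{definition}
A \emph{chart} on $V$ is a tuple $(W,\Theta,\Omega,\nu)$ such that $\Phi(W,\Theta,\Omega,\nu)$ is a consequence of $\mathcal T$.
\end{definition}

Being a twist of $G(V)$ is witnessed by finitely many equalities in $G(V)$, and these are decidable. Hence the pairs consisting of a finite system and a chart on it are recursively enumerable.

\begin{prop}\label{prop:exist}
If $V$ is irreducible and $L=G(V)$ is freely indecomposable and not infinite cyclic, then $V$ has a chart.
\end{prop}
\begin{proof}
Suppose not. Enlarging $W$, $\Theta$, $\Omega$ or $\nu$ weakens $\Phi$. By compactness, some model of $\mathcal T$ therefore contains a tuple $h$ which is a counterexample to all these sentences at once. We may take the model $\aleph_1$-saturated. Since it satisfies the universal theory of $\Gamma$, the tuple $h$ embeds $L$ in the group sort, and we identify $L$ with its image. The number $D=\|h\|$ exceeds every integer.

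\emph{The tree.} Let $\mathcal G$ be the group of elements whose length is at most an integer multiple of $D$. It contains $L$. The standard part of $d/D$ is a pseudometric on $\mathcal G$. The associated metric space $\mathcal Y$ is $0$-hyperbolic, has midpoints, and is complete by saturation. So $\mathcal Y$ is a real tree on which $\mathcal G$ acts. The class $o$ of the identity is fixed by $K$, and $\sum_xd(o,xo)=1$.

By Lemma \ref{lem:geo}(i), arc stabilizers are abelian. Let $1\ne c\in L$ fix a point. The centralizer $Z$ of $c$ in $\mathcal G$ is abelian, and by Lemma \ref{lem:geo}(ii) it acts transitively on the subtree $\operatorname{Fix}(c)$. So an element of $Z$ which fixes one point of $\operatorname{Fix}(c)$ fixes all of them. This gives superstability. It also shows that an abelian quotient of $Z$ acts freely and transitively on $\operatorname{Fix}(c)$, which is therefore a point or a line. So tripod stabilizers in $L$ are trivial.

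The point $o$ lies in every $L$-invariant subtree $T'$. If $K=\Gamma$, then $\Gamma$ fixes a point of $T'$, and it fixes no arc because it is non-abelian. If $K=1$ and $o\notin T'$, then moving $o$ towards $T'$ decreases $\sum_xd(o,xo)$, which is impossible since $h$ is centred. So the convex hull $T$ of $Lo$ is minimal and non-trivial, and Lemma \ref{lem:tree} applies. Its first alternative gives an instance of (a), contrary to the choice of $h$.

\emph{The simplicial case.} Let $e$ be the arc in the second alternative, of length $\lambda$. Collapsing the complement of its orbit gives a non-trivial one-edge splitting of $L$ relative to $K$. The edge group $C$ is the stabilizer of $e$, and $C\ne1$ by the hypothesis on $L$. Some segment $[o,xo]$ contains a translate of $e$, and we may assume that $e=[p,q]$ is the first translate on it, with $p$ nearer to $o$.

Remove from $T$ the interiors of the translates of $e$. Let $T_0$ and $T_1$ be the components containing $p$ and $q$, so that $o\in T_0$. Let $A$ be the stabilizer of $T_0$. Either $L=A*_CB$, where $B$ is the stabilizer of $T_1$, or $L=A*_C$ with a stable letter $t$ such that $T_1=tT_0$.

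Choose $1\ne c\in C$ and apply Lemma \ref{lem:geo}(iii) to $c$ and to representatives of $p,q$. After possibly inverting $c$, we obtain $m,p',q'$. Here $E/D$ is infinitesimal, so $p',q'$ still represent $p,q$. Let $\tau$ be the Dehn twist by $c$. For $m\le j\le2m$, the element $s=c^j$ centralizes $C$, lies in $\mathcal G$, and satisfies $d(p,sq)\le2\lambda/3$ in $\mathcal Y$.

Let $h_s:L\to\mathcal G$ be the homomorphism which is the identity on $A$ and is given by $b\mapsto sbs^{-1}$ on $B$, or by $t\mapsto st$. It is the tuple written $h\tau^j$ in (b1). There is an $h_s$-equivariant map $T\to\mathcal Y$ which is the identity on $T_0$, equals $s$ on $T_1$, and sends $e$ affinely onto $[p,sq]$. This map is $1$-Lipschitz and shortens $e$ by at least $\lambda/3$. Hence
\[
\sum_xd(o,h_s(x)o)\le1-\lambda/3 .
\]
So (b1) holds as soon as $1/\nu\le\lambda/4$. For large $\nu$ the points $p',q'$ satisfy (b2) by Lemma \ref{lem:geo}(iii), and (b3) because $e\subset[o,xo]$. They have length at most $2D$. Thus $h$ satisfies an instance of (b), a contradiction.
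\end{proof}

\subsection{Consequences of a chart}
An algorithm cannot know whether a charted set is irreducible, so the next proposition does not assume this.

\begin{prop}\label{prop:use}
Let $(W,\Theta,\Omega,\nu)$ be a chart on $V$ and put $M=\langle\Theta\rangle$.
\begin{enumerate}
\item If $h\in V$ is shortest for $M$, then $\|h\|<\nu$ or $h$ kills an element of $W$.
\end{enumerate}
Suppose further that $U\subset V$ is irreducible and $M$-invariant, and that no element of $W$ vanishes on $U$. Put $L=G(U)$. Then:
\begin{enumerate}
\setcounter{enumi}{1}
\item $L$ is freely indecomposable.
\item Every conjugacy class of $L$ fixed by $M$ is fixed by $\Mod(L)$.
\end{enumerate}
\end{prop}
\begin{proof}
The sentence $\Phi$ is true in $(\Gamma,\Z)$, which gives 1. In 2 and 3, $M$ acts on $L$ and $\Hom(L,\Gamma)\subset V$. So $\Phi$ applies to all late terms of any centred discriminating sequence $h_k:L\to\Gamma$ with $\|h_k\|\to\infty$. Fix a discriminating sequence $f_k:L\to\Gamma$.

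\emph{Proof of 2.} Suppose $L=A*B$ with $K\le A$ and $A,B\ne1$. Let $T$ be the Bass--Serre tree, with edges of length $1$. Let $\lambda(T)$ be the minimum of $\sum_xd(o,xo)$ over the points $o\in T$ fixed by $K$. It is a positive integer. Choose the decomposition with $\lambda(T)$ least.

Since $\Gamma$ is not a finite union of cyclic groups, there is $u_k\in\Gamma$ commuting with no non-trivial element in the $f_k$-image of the ball of radius $k$. Let $h_k$ equal $f_k$ on $A$ and $u_k^{n_k}f_ku_k^{-n_k}$ on $B$, and put $r_k=n_k\ell(u_k)$. If $n_k$ grows fast enough, Lemma \ref{lem:big} shows that $h_k$ is discriminating and that
\[
|h_k(g)|/r_k\to d_T(o_A,go_A)\qquad(g\in L),
\]
where $o_A$ is the vertex fixed by $A$. So the ultralimit $\mathcal Y$ of the spaces $(\Gamma,d/r_k)$, with the limiting action of $L$, contains $T$ as its minimal subtree.

If $K=\Gamma$, put $o=o_A$. If $K=1$, choose $p_k$ minimizing $\sum_x|h_k(x)|_{p_k}$. The ratios $|p_k|/r_k$ are bounded, since otherwise Lemma \ref{lem:geo}(i) would make $L$ abelian. The limit $o$ of the $p_k$ minimizes $\sum_xd(o,xo)$ on $\mathcal Y$, so it lies in $T$. Conjugating $h_k$ by $p_k$, we may assume in both cases that $h_k$ is centred, that $o$ is the base point, and that $\|h_k\|/r_k\to\lambda(T)$.

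Along the ultrafilter, one alternative of $\Phi$ holds with a fixed $\alpha$, or with fixed $\tau$ and $x$. Suppose it is (a), or (b) with bounded $m$. Then some $\alpha\in M$ satisfies $\sum_xd(o,\alpha(x)o)<\lambda(T)$, and the decomposition $\alpha^{-1}(A)*\alpha^{-1}(B)$ contradicts minimality.

Otherwise (b) holds with $m\to\infty$. By (b2), $c$ fixes the limits of the points $p$ and $q$. By (b3), these limits have different projections to $[o,xo]$. So $c$ fixes an arc of $T$. But $c\ne1$ in $L$ by (b1), and arc stabilizers in $T$ are trivial. This contradiction proves 2.

\emph{Proof of 3.} Suppose that $M$ fixes the class of $g$ and that a twist $\sigma$ of $L$, by an element $c'$, does not. Apply Lemma \ref{lem:dehn} to $\sigma$. The element $\varphi(g)$ is not conjugate into $L$, since otherwise its images $g$ and $\sigma(g)$ under $\rho_0$ and $\rho_1$ would be conjugate. So it is conjugate to $s^{e_1}g_1\cdots s^{e_r}g_r$ with $r\ge1$ and $e_i\ne0$, where $r=1$ or no $g_i$ commutes with $c'$.

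Put $u_k=f_k(c')$. For each large $k$, Lemma \ref{lem:big} gives, as $n\to\infty$,
\[
\ell(f_k\sigma^n(g))\ge n\ell(u_k)-O(1),\qquad\|f_k\sigma^n\|\le\mu_0\,n\ell(u_k)+O(1),
\]
where $\mu_0\ge1$ does not depend on $k$. Take $h_k=f_k\sigma^{n_k}$ with $n_k$ growing fast. By Lemma \ref{lem:zeros}(1), this is a discriminating sequence, and it satisfies
\begin{equation}\label{eq:ratio}
\ell(h_k(g))\to\infty,\qquad\|h_k\|\le\mu\,\ell(h_k(g))
\end{equation}
with $\mu=2\mu_0$. Let $\mu_*$ be the infimum of the $\mu$ for which some discriminating sequence satisfies (\ref{eq:ratio}). Since $\ell(h(g))$ is bounded by a constant multiple of $\|h\|+1$, we have $\mu_*>0$.

Choose such a sequence with $(1-1/\nu)\mu<\mu_*$, and conjugate it to be centred. Passing to a subsequence, either (a) holds with a fixed $\alpha$, or (b) holds with a fixed $\tau$ and with $m_k$ constant or tending to infinity. In the first two cases put $h_k'=h_k\alpha$ or $h_k'=h_k\tau^{m_k}$. In the last case, Lemma \ref{lem:zeros}(2), applied to balls of slowly growing radius, gives $j_k\in[m_k,2m_k]$ such that $h_k'=h_k\tau^{j_k}$ is discriminating.

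In every case $h_k'$ is discriminating and $\|h_k'\|\le(1-1/\nu)\|h_k\|$. Also $\ell(h_k'(g))=\ell(h_k(g))$, because $M$ fixes the class of $g$. This contradicts the definition of $\mu_*$.
\end{proof}

\section{Construction of the diagram}\label{sec:alg}
We recall the main theorem in short form.

\begin{restated}
Given a finite system $S=1$ over $\Gamma$, one can construct finitely many strict fundamental sequences whose families have union $V(S)$ and which satisfy assertions 1--3 in the introduction.
\end{restated}

\subsection{Decomposing an algebraic set}
A \emph{charted decomposition} of an algebraic set over $K$ is a pair of mutually inverse word maps, with coefficients in $K$, between the set and a product $V_0\times\cdots\times V_k$. Here $V_0$ is an algebraic set over $K$ with a chart. Each other $V_i$ is either a coefficient-free algebraic set with a chart, or the \emph{line} $\Gamma$, with infinite cyclic coordinate group. We allow $V_0$ to be a point.

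\begin{lemma}\label{lem:search}
Given a finite system defining $V\ne\emptyset$, one can find algebraic sets $V^1,\dots,V^m$ with union $V$, and a charted decomposition of each. With an oracle for irreducibility, one can take the $V^j$ to be the irreducible components of $V$.
\end{lemma}
\begin{proof}
Such data exist. Take the irreducible components of $V$ and the Grushko decompositions of their coordinate groups. Each factor is a $\Gamma$-limit group, so by Proposition \ref{prop:basic} it is the coordinate group of a finite irreducible system. It is infinite cyclic or has a chart by Proposition \ref{prop:exist}.

Charts are recursively enumerable and the remaining conditions are decidable, so an exhaustive search terminates. With the oracle, accept only irreducible and pairwise incomparable $V^j$. By Lemma \ref{lem:prod}, the oracle applies to both coefficient groups.
\end{proof}

\subsection{Proof of Theorem 2}
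We describe a recursive procedure which works for either coefficient group. On the empty set it returns nothing. On any other $V$ it proceeds as follows.

\medskip\noindent\emph{Step 1.} Apply Lemma \ref{lem:search}.

\medskip\noindent\emph{Step 2.} Attach sequences to each factor $V'$ of each $V^j$. To a line attach the identity $\Z\to\Z$, with $F=\Z$ and the trivial automorphism group. Now let $V'$ have the chart $(W,\Theta,\Omega,\nu)$, and put $M=\langle\Theta\rangle$. Form the following finite list of subsets $U\subset V'$.
\begin{enumerate}[(A)]
\item For each $w\in W$, run the procedure on $V'\cap V(w)$. Attach all the resulting sequences to $V'$, and put their families on the list.
\item For each $\eta\in V'$ with $\|\eta\|<\nu$, put on the list the set $\{\eta\}$ if $V'$ is over $\Gamma$, and the conjugacy class of $\eta$ otherwise. Here $G(U)$ is $\Gamma$ or the image of $\eta$, respectively.
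\end{enumerate}
For each $U$ on the list, use Lemma \ref{lem:orbit}(2) to decide whether some element of $W$ vanishes on $UM$. If none does, attach to $V'$ a further sequence. It begins with
\begin{equation}\label{eq:prefix}
G(UM)\longrightarrow G(U),
\end{equation}
with automorphism group $M$. In case (A) it continues with the sequence whose family is $U$. In case (B) it ends there.

\medskip\noindent\emph{Step 3.} For each $V^j$, choose one attached sequence for each factor, in all possible ways. Give the chosen sequences equal length by repeating the first group of each shorter one, with the same automorphisms and the identity as epimorphism. This does not change their families. Return their termwise free product, letting the automorphisms of each factor act as the identity on the others.

\medskip\noindent\emph{Termination.} Along a branch of the recursion the coefficient group changes at most once. When it does not change, $V'$ is isomorphic by word maps to an algebraic subset of $V$, obtained by making the other factors trivial. Also $V'\cap V(w)$ is a proper subset of $V'$. An infinite branch would therefore give an infinite strictly descending chain of algebraic sets. The recursion is finitely branching, so it terminates. We verify the remaining claims by induction on it.

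\medskip\noindent\emph{The families cover $V$.} All families lie in $V$, and by Step 3 it suffices to cover each charted $V'$. Let $h\in V'$. If $h$ kills some $w\in W$, it lies in a family from (A). Otherwise apply Proposition \ref{prop:use}(1) to a shortest element of its orbit. This gives $h\in UM$ for some $U$ on the list. No element of $W$ vanishes on $UM$, because none is killed by $h$. So $UM$ is the family of an attached sequence.

\medskip\noindent\emph{Strictness and word problems.} Each $U$ on the list is irreducible, and the word problem in $G(U)$ is solvable. This is clear in case (B). In case (A) it holds by induction, and $G(U)$ is the first group of the corresponding sequence. Lemma \ref{lem:orbit} gives the same two properties for $UM$. Coefficient-free families are invariant under conjugation, so Lemma \ref{lem:prod} shows that Step 3 preserves strictness. It also preserves solvability of word problems. In particular, all the groups $G_i$ are $\Gamma$-limit groups.

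\medskip\noindent\emph{Assertion 1.} In case (A) the map (\ref{eq:prefix}) is proper, because $w$ vanishes on $U$ but not on $UM$. Case (B) and the lines supply only last maps. In Step 3, every map but the last is proper on a factor whose sequence was not lengthened. Finally, $V$ is a finite union of irreducible families, so each component of $V$ is the closure of one of them. Thus every maximal $\Gamma$-limit quotient is some $G_1$.

\medskip\noindent\emph{Assertions 2 and 3.} Each $G_i$ is constructed as a free product of infinite cyclic groups and groups $L=G(UM)$ as in (\ref{eq:prefix}), and $\pi_i$ is defined factor by factor. By Proposition \ref{prop:use}(2) each such $L$ is freely indecomposable. Deleting the trivial factors, we obtain the Grushko decomposition. The elements of $\Theta$ induce twists of $L$, which are Dehn twists by Lemma \ref{lem:dehn}. They generate $M_L$. Assertion 3 is Proposition \ref{prop:use}(3); for an infinite cyclic factor, $\Mod$ is trivial.

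This proves Theorem \ref{thm:main}.

\subsection{Proof of Theorem 3}
The number of components is the number of children of the root. So problem 1 reduces to problem 2, and problem 2 reduces to problem 3.

Now assume an oracle for problem 1. Lemma \ref{lem:search} gives the irreducible components of $V(S)$, which are the children of the root, together with charted decompositions. The factors of an irreducible product are irreducible, so by Lemma \ref{lem:prod} the coordinate group of a component is the free product of the groups $G(V')$. Proposition \ref{prop:use}(2) with $U=V'$ shows that each charted factor is freely indecomposable. After deleting trivial factors we have the Grushko decomposition.

For a charted factor $L=G(V')$ put $E_L=\{\eta\in V':\|\eta\|<\nu\}$. Compute the components of the sets $V'\cap V(w)$ for $w\in W$, and keep the maximal ones, each once. Their coordinate groups are the children of $L$. A homomorphism that is shortest for $\Mod(L)$ is shortest for $M$. By Proposition \ref{prop:use}(1) it lies in $E_L$ or factors through a child. This also shows that $L$ is not infinite cyclic, since $\Z$ has infinitely many conjugacy classes of embeddings in $\Gamma$. Repeat the construction with each child. It terminates for the same reason as before. So the three problems are equivalent.

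A non-empty $V$ is reducible if and only if $V\subset V(g_1)\cup\dots\cup V(g_r)$ for some non-trivial $g_i\in G(V)$. This is semi-decidable, so the problems reduce to the halting problem. For the group of Theorem \ref{thm:no}, the converse reduction was given in Section \ref{sec:no}.

Finally, let $\Gamma$ be locally quasiconvex. Bumagin and Macdonald \cite{BM} show that the iterated extensions of centralizers of $\Gamma$ can be enumerated. They also show that finitely generated subgroups of these groups are finitely presented, and that a presentation can be computed from the generators. Enumerate all tuples in all such extensions. For each tuple compute a finite presentation $\langle\Gamma,X\mid S'\rangle$ of the subgroup generated by $\Gamma$ and the tuple, and test whether $V(S')=V$. By Proposition \ref{prop:ice}, this search succeeds exactly when $V$ is irreducible. So irreducibility is semi-decidable as well as reducibility, and hence decidable. This proves Theorem \ref{thm:iff}.

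\begin{remark}
When $\Gamma$ is locally quasiconvex, the last search also gives finite presentations of all the limit groups in the diagram. These groups are relatively quasiconvex in the extensions containing them \cite{BM}, and hence toral relatively hyperbolic. Their primary JSJ decompositions can therefore be computed by \cite[Theorem D]{DGr}; see \cite[\S2.2]{KMdec} for the version relative to $\Gamma$. So neither obstruction of Theorem \ref{thm:no} occurs for such $\Gamma$.
\end{remark}

\end{document}
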